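# Exact and Polynomial Plotkin Bounds for List-Decoding and List-Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resch, Yuan and Zhang determined the zero-rate threshold $p_*$ for $(p,\ell,L)_q$-list-recovery and proved that codes with $p=p_*+\varepsilon$ have bounded size. The order of this bound is known for $q\ge3$, for even $L$, and for $L=3$.

We determine the optimal radius exactly for every sufficiently large code size, as the block length grows, when $q=2$ and $L$ is even, and when $q>(L-1)(3L-2)/2$. The largest size is then $c/\varepsilon+O(1)$ for an explicit constant $c$. For long binary codes this proves a conjecture of Alon, Bukh and Polyanskiy.

For binary codes with odd $L\ge5$ we replace the Ramsey-type bound by $\varepsilon^{-3-o(1)}$. For $L=5$ we construct codes of size $\Omega(\varepsilon^{-2})$, which exceeds the order of the optimum in every previously solved case.

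## 1 Introduction

A code $\mathcal C\subset[q]^n$ is *$(p,\ell,L)_q$-list-recoverable* if, for all $\ell$-sets $Y_1,\dots,Y_n\subset[q]$, fewer than $L$ codewords $x$ satisfy $|\{t:x(t)\notin Y_t\}|\le pn$. The case $\ell=1$ is *$(p,L)_q$-list-decodability*. Throughout, $1\le\ell<\min\{q,L\}$.

Let $\mathrm{pl}(x_1,\dots,x_L)$ be the total number of occurrences of the $\ell$ most frequent symbols, and put
$$p_*=1-\tfrac1L\,\mathbb E\,\mathrm{pl}(X_1,\dots,X_L),\qquad X_i\text{ independent and uniform on }[q].$$
The main theorem of Resch, Yuan and Zhang [RYZ22], extending Blinovsky's binary result [Bli86], says that positive rate is possible below $p_*$, while codes with $p=p_*+\varepsilon$ have size $O_\varepsilon(1)$. Their bound is a hypergraph Ramsey number.

**The size of zero-rate codes.** Alon, Bukh and Polyanskiy [ABP] showed that the largest binary code has size $\Theta(1/\varepsilon)$ for even $L$ and $\Theta(\varepsilon^{-3/2})$ for $L=3$. Resch, Yuan and Zhang [RYZ25] obtained $\Theta(1/\varepsilon)$ for all $q\ge3$. The leading constant is conjectured in [ABP] and posed as a question in [RYZ25]. For binary codes with odd $L\ge5$, no polynomial upper bound and no superlinear construction appears to have been known.

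We prove the following.

- For $q=2$ and even $L$, and for $q>(L-1)(3L-2)/2$ and any $\ell$, the code consisting of all balanced columns is exactly optimal at every large size (Theorem 2).
- For $q=2$ and every odd $L\ge5$, the size is at most $\varepsilon^{-3-o(1)}$ (Theorem 3).
- For $q=2$ and $L=5$, size $\Omega(\varepsilon^{-2})$ is attainable (Theorem 4).

We do not determine the exact exponent for odd $L\ge5$, nor the leading constant for the remaining small alphabets.

### 1.1 Our techniques

**Exact optimality.** Double counting shows that the balanced code maximizes the mean of the average radius. A better code would need lists whose radius exceeds their average radius. Over large alphabets we show that there are no such lists. Over the binary alphabet we trace each one to a minimal correlated subset. If the correlation has one sign, list-decodability fails. If it has the other sign, the list only makes the double counting stronger.

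**Polynomial bound.** We show that a binary code at the threshold is nearly orthogonal. In a counterexample, positivity of the third moment of the inner products produces two codewords that are positively correlated with many others. Adding $L-2$ of those others at random gives a list of radius below $p_*$.

**Construction.** We make the codewords pairwise orthogonal and give each quadruple a correlation of order $M^{-1/2}$, where $M$ is the size of the code. Its sign is governed by a quadratic form over $\mathbb F_3$. A five-term identity guarantees a favourable quadruple inside every list of five.

### 1.2 Discussion on related work

The closest works are [ABP] and [RYZ25]. We take from them the relaxed and weighted radii, the rounding step, and the balanced code. Lemma 6 is a variant of their lemmas on biased subcodes and rests on Blinovsky's Ramsey reduction. They bound the number of exceptional lists and absorb these lists into the constant, whereas we determine the sign of their contribution.

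Our moment computations are of the kind introduced by Welch [Wel74]. Step 3 of Section 6.3 is a form of dependent random choice [FS11]. The use of quadratic phases to bias a pattern count while keeping Fourier coefficients small follows Gowers [Gow98].

**Organization.** Section 2 contains preliminaries and Section 3 states the results. Section 4 proves two general lemmas, and Sections 5–7 prove the three theorems. Section 8 lists open problems.

## 2 Preliminaries

### 2.1 Notation

We regard codewords as random variables, by evaluating them at a uniform coordinate $t\in[n]$. We write $\mathbb E_t$ for this average, $\langle\cdot,\cdot\rangle$ for the associated inner product and $\|\cdot\|$ for its norm. The symbols $\mathbf E$ and $\mathbf P$ refer to random choices of codewords. Implicit constants may depend on $q,\ell,L$.

### 2.2 Radius and average radius

For $[q]$-valued random variables $X_1,\dots,X_L$, define
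$$\mathrm{rad}=\min_Y\max_i\Pr[X_i\notin Y],$$
where $Y$ ranges over random $\ell$-sets coupled with the $X_i$. For a probability vector $\omega$ on $[L]$, let
$$F(\omega)=\mathbb E\max_{|Y|=\ell}\sum_{i:X_i\in Y}\omega_i .$$
The minimax theorem gives $\mathrm{rad}=1-\min_\omega F(\omega)$. With $u$ the uniform vector, the *average radius* is $\overline{\mathrm{rad}}=1-F(u)\le\mathrm{rad}$.

The function $F$ is convex in $\omega$ and linear in the joint law. For an exchangeable law it is also symmetric, so $\mathrm{rad}=\overline{\mathrm{rad}}$.

**Lemma 1** (Rounding [ABP, RYZ25]). *If all lists of $L$ distinct codewords have $\mathrm{rad}>p$, the code is $(p,\ell,L)_q$-list-recoverable. Conversely, in a $(p,\ell,L)_q$-list-recoverable code all such lists have $\mathrm{rad}>p-L/n$.*

*Proof.* The first claim is immediate. For the second, the optimal choices of $Y$ form a polytope, cut out of a product of $n$ simplices by $L$ inequalities. A vertex is deterministic in all but at most $L$ coordinates. Round those coordinates arbitrarily. ∎

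We call a code *admissible* if all lists of $L$ distinct codewords have $\mathrm{rad}\ge p_*$.

### 2.3 Binary codes

For $q=2$ we use the alphabet $\{\pm1\}$ and write $x_a$ for the codeword indexed by $a$. Let $k=\lfloor L/2\rfloor$ and $\kappa=4^{-k}\binom{2k}{k}$. Then
$$p_*=\frac{1-\kappa}2,\qquad \mathrm{rad}=\frac{1-\min_\omega G(\omega)}2,\qquad G(\omega)=\mathbb E\,|\omega\cdot x| .$$
For independent uniform signs, $\min_\omega G(\omega)=G(u)=\kappa$.

For $T\subset[L]$ put $x_T=\prod_{i\in T}x_i$ and $\rho_T=\mathbb E\,x_T$. The *correlation vector* $\rho$ consists of the $\rho_T$ with $T$ nonempty and of even size. By Fourier expansion, $G(\omega)$ is an affine function of $\rho$ with coefficients in $[-1,1]$.

We identify functions on $\{\pm1\}^L$ with their multilinear extensions, and use two standard facts.

**(F1)** For $\omega\ge0$, the mixed second derivatives of the extension of $|\omega\cdot x|$ are nonnegative on $[-1,1]^L$, because $|\cdot|$ is convex. So its degree-two Fourier coefficients are nonnegative. It is also convex in $m$ when several variables are set to a common value $m$.

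**(F2)** [OD14, Theorem 5.19] The Fourier coefficient of the majority of $2h+1$ signs on a set of size $2i+1$ is
$$(-1)^i\binom hi\binom{2h}{2i}^{-1}4^{-h}\binom{2h}h .$$

## 3 Main results

### 3.1 Exact bounds

A column in $[q]^M$ is *balanced* if its symbol counts differ by at most one. Define
$$r(M)=1-\tfrac1L\,\mathbb E\,\mathrm{pl}(X_1,\dots,X_L),$$
where the $X_i$ are drawn without replacement from a balanced column. With $Z$ uniform on $[q]^{L-2}$, put
$$\beta=\mathbb E\big[\mathrm{pl}(1,1,Z)-\mathrm{pl}(1,2,Z)\big],\qquad c_{q,\ell,L}=\frac{(q-1)(L-1)}{2q}\,\beta .$$

**Theorem 2** (Exact Plotkin bound). *Suppose that $q=2$ and $L$ is even, or that $q>(L-1)(3L-2)/2$. For all $M\ge M_0(q,\ell,L)$, the maximum of $\min\mathrm{rad}$ over all codes of size $M$ equals $r(M)$. Here the minimum is over lists of $L$ distinct codewords.*

*Consequently, the largest $M$ for which $(p_*+\varepsilon,\ell,L)_q$-list-recoverable codes of size $M$ exist for arbitrarily large $n$ is*
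$$c_{q,\ell,L}/\varepsilon+O(1).$$

*Proof.* See Section 5. ∎

For $q=2$ and even $L$ the constant is $2^{-L}\frac L2\binom{L-1}{L/2}$, the value conjectured in [ABP].

**Remark.** The definition in [ABP] allows all block lengths. The conjecture has to be read either for $n\to\infty$ or for the relaxed radius, because rounding matters for short codes. Already for $L=2$, the punctured first-order Reed–Muller code has $2n+2$ words and is $(p,2)_2$-list-decodable for all $p<\frac14+\frac1{4n}$. This is twice the size given by Plotkin's formula.

### 3.2 Binary codes with odd $L$

**Theorem 3** (Polynomial Plotkin bound). *For every odd $L\ge5$ and every $\eta>0$, each $(p_*+\varepsilon,L)_2$-list-decodable code, of any block length, has size $O_{L,\eta}(\varepsilon^{-3-\eta})$.*

*Proof.* See Section 6. ∎

**Theorem 4** (Quadratic construction). *For $L=5$, where $p_*=5/16$, and all small $\varepsilon>0$, there are $(p_*+\varepsilon,5)_2$-list-decodable codes of size $\Omega(\varepsilon^{-2})$ and arbitrarily large block length.*

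*Proof.* See Section 7. ∎

## 4 Double counting and near-independence

In this section $q=2$ or $q\ge L$, which covers all three theorems. Let $f(P)$ be the expectation of $\mathrm{pl}$ on $L$ independent samples from $P$. This function is Schur convex [RYZ22].

**Lemma 5.**

1. *In any code of size $M$, the mean of $\overline{\mathrm{rad}}$ over all $L$-subsets is at most $r(M)$.*
2. *We have $\beta>0$, and $f(P)>f(\mathrm{Unif})$ for every $P\ne\mathrm{Unif}$.*
3. *$r(M)=p_*+c_{q,\ell,L}/M+O(M^{-2})$.*

*Proof.* (1) It suffices to show that balanced columns minimize the expected value of $\mathrm{pl}$ under sampling without replacement. Suppose symbol 1 occurs $m_1+1$ times and symbol 2 occurs $m_2<m_1$ times. Change one marked 1 into a 2.

Only samples containing the marked entry are affected. If such a sample has $i$ other 1s and $j$ 2s, let $D(i,j)$ be the decrease of $\mathrm{pl}$, the remaining symbols being fixed. Then $D(i,j)=-D(j,i)$, and $D(i,j)\ge0$ for $i>j$. Also $\binom{m_1}i\binom{m_2}j\ge\binom{m_1}j\binom{m_2}i$ for $i>j$. Hence the expectation does not increase.

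(2) By symmetry, $2\beta=\mathbb E[\mathrm{pl}(1,1,Z)+\mathrm{pl}(2,2,Z)-2\,\mathrm{pl}(1,2,Z)]$. The integrand is nonnegative, since $\mathrm{pl}$ is convex in the symbol counts. It is positive if $q=2$ and $Z$ is balanced. It is also positive if $q\ge L$ and $Z$ consists of distinct symbols other than 1 and 2. So $\beta>0$.

For $v$ with zero sum, multilinear expansion gives
$$f(\mathrm{Unif}+v)=f(\mathrm{Unif})+\tbinom L2\beta\,|v|_2^2+O(|v|_2^3).$$
Thus the uniform distribution is a strict local minimum. Since $P$ majorizes every point between $P$ and $\mathrm{Unif}$, the minimum is strict and global.

(3) Sampling with replacement from a balanced column gives expectation $f(\mathrm{Unif})+O(M^{-2})$. Exactly one position is repeated with probability $\binom L2/M+O(M^{-2})$, and the conditional expectation is then $f(\mathrm{Unif})+(1-1/q)\beta+O(1/M)$. More repetitions have probability $O(M^{-2})$. Solving for the expectation given no repetition proves the claim. ∎

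**Lemma 6** (Near-independence). *For every $\delta>0$ there is $N_0$ with the following property. For any admissible code, any symbol $s$ and any $\phi:[n]\to[-1,1]$, fewer than $N_0$ codewords $X$ satisfy*
$$\big|\mathbb E_t\,\phi\cdot(\mathbf 1\{X=s\}-1/q)\big|\ge\delta .$$

*Proof.* Otherwise there are arbitrarily large admissible codes in which this expectation is at least $\delta$ for every codeword, with the same $s$ (replace $\phi$ by $-\phi$ if necessary). Any $m$ of these codewords satisfy
$$\mathbb E\Big|\frac1m\sum_{i\le m}\mathbf 1\{X_i=s\}-\frac1q\Big|\ge\delta. \tag{1}$$

Ramsey's theorem and compactness yield an infinite sequence $X_1,X_2,\dots$ in which, for each $m$, all increasing $m$-tuples have the same law. This sequence inherits (1) and the bound $\mathrm{rad}\ge p_*$.

By the theorem of Ryll-Nardzewski [RN57], such a sequence is i.i.d. conditionally on a random distribution $P$. By (1), $P\neq\mathrm{Unif}$ with positive probability. Exchangeability and Lemma 5(2) give $\mathrm{rad}=1-\mathbb Ef(P)/L<p_*$, a contradiction. ∎

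## 5 Optimality of the balanced code: proof of Theorem 2

The *balanced code* has every balanced vector of $[q]^M$ as a column. Each of its lists is exchangeable and has radius $r(M)$. Repeating the columns gives arbitrarily large lengths. The second assertion of the theorem therefore follows from the first, by Lemmas 1 and 5(3).

Suppose that $M$ is large and that all lists in a code of size $M$ have $\mathrm{rad}>r(M)$. The code is admissible, by Lemma 5. We will show that the mean of $\overline{\mathrm{rad}}$ exceeds $r(M)$, contradicting Lemma 5(1).

### 5.1 Large alphabets

Fix $\pi$ with $1/q<\pi<2/((L-1)(3L-2))$.

**Lemma 7.** *There is $c_0>0$ such that, if $\Pr[X_i=X_j]\le\pi$ for all $i\ne j$, then $F(\omega)\ge F(u)+c_0|\omega-u|_1$ for all $\omega$. In particular $\mathrm{rad}=\overline{\mathrm{rad}}$.*

*Proof.* Put $v=\omega-u$ and $h=|v|_1/2$. We choose $Y$ among the sets attaining $\mathrm{pl}$, so that $F(\omega)\ge F(u)+\mathbb E\sum_{i:X_i\in Y}v_i$.

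If the symbols are all distinct, cover the $\ell$ indices with the largest $v_i$. Their sum is concave in $\ell$ and is at least $h/(L-1)$ for $\ell=1$ and $\ell=L-1$. So it is at least $h/(L-1)$.

Otherwise let $R$ be the set of indices whose symbol is repeated, and break ties uniformly at random. All indices outside $R$ are covered with the same probability, and indices in $R$ with at least that probability. Since $\sum v_i=0$, the expected sum is at least $-\sum_{i\in R}\max\{-v_i,0\}$.

As $\Pr[i\in R]\le(L-1)\pi$, we obtain
$$F(\omega)-F(u)\ge h\Big(\frac{1-\binom L2\pi}{L-1}-(L-1)\pi\Big).$$
The bracket is positive by the choice of $\pi$. ∎

Suppose two codewords $X_1,X_2$ agree with probability greater than $\pi$. Apply Lemma 6 successively, with $\phi$ ranging over the indicators of the values of the codewords already chosen. This extends the pair to a list whose law is within $o(1)$, as $M\to\infty$, of the law in which $X_3,\dots,X_L$ are uniform and independent of each other and of $(X_1,X_2)$.

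Let $F_0$ be the function $F$ for independent uniform symbols. By the symmetry of the alphabet, the latter law has
$$F(\omega)=(1-\lambda)F_0(\omega)+\lambda F_0(\omega_1+\omega_2,0,\omega_3,\dots,\omega_L),\qquad\lambda=\frac{\Pr[X_1=X_2]-1/q}{1-1/q}.$$
Lemma 7 applies to $F_0$ and gives $F(\omega)\ge1-p_*+c_0(\pi-1/q)/L$ for all $\omega$. This contradicts admissibility when $M$ is large.

So Lemma 7 applies to every list, and every list has $\overline{\mathrm{rad}}=\mathrm{rad}>r(M)$, as required.

### 5.2 The binary alphabet

Let $L$ be even, and let $\mu_j$ be the level-$j$ coefficient of the majority of $L-1$ signs. By (F2), $0<|\mu_j|\le\mu_1$ for odd $j$, and $(L-1)\mu_1=L\kappa$.

**Lemma 8** (A single correlation). *Let $T\ne\emptyset$ have even size. Let $x$ have density $1+sx_T$ with respect to the uniform law, and put $\xi=s\mu_{|T|-1}$. Then $G(u)=\kappa+\xi/L$. If $\xi>0$, then $G(\omega)\ge\kappa+\xi/L$ for every $\omega$.*

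*Proof.* Let $y_i$ be the majority of the signs other than $x_i$. Since $L$ is even, $y_i\sum_jx_j=|\sum_jx_j|$. Hence $\sum_j\mathbb E\,x_jy_i=L\,G(u)$ for every $i$.

For $i\in T$ we have $\mathbb E\,x_iy_i=\xi$, and $\mathbb E\,x_jy_i=\mu_1$ for $j\ne i$. This gives the value of $G(u)$.

Now let $0<\xi\le\mu_1$, so that $G(u)\le\mu_1$. Let $y$ be the average of the $y_i$ over $i\in T$. The numbers $\mathbb E\,x_jy$ have mean $G(u)$, are constant on $T$, and equal $\mu_1$ off $T$. Their value on $T$ is therefore at most $G(u)$, with equality if $T=[L]$.

If $T\neq[L]$, let $y'$ be the average of the $y_i$ over $i\notin T$. The numbers $\mathbb E\,x_jy'$ have mean $G(u)$, are constant off $T$, and equal $\mu_1+\xi>G(u)$ on $T$.

So some convex combination $y''$ of $y$ and $y'$ has $\mathbb E\,x_jy''=G(u)$ for all $j$. Since $|y''|\le1$, we get $G(\omega)\ge\mathbb E(\omega\cdot x)y''=G(u)$. ∎

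**Lemma 9.** *There is $\eta_L>0$ such that $|\rho|_\infty\le\eta_L$ implies $\mathrm{rad}=\overline{\mathrm{rad}}$.*

*Proof.* Write $\omega=u+v$ and $\Sigma=\sum_ix_i$. Then
$$|\omega\cdot x|\ge|u\cdot x|+\mathrm{sgn}(\Sigma)\,v\cdot x+\mathbf 1\{\Sigma=0\}\,|v\cdot x| .$$
Under the uniform law the second term has mean zero. The third has mean $\Omega(|v|_1)$, because the sign vectors with $\Sigma=0$ span the zero-sum hyperplane. The sum of these two terms is an even function bounded by $|v|_1$, so the correlations change its mean by at most $2^L\eta_L|v|_1$. For small $\eta_L$ it follows that $G(\omega)\ge G(u)$. ∎

Let $\mu_{\min}$ be the minimum of $|\mu_j|$ over odd $j<L$. For $j=L,L-2,\dots,2$ define $\eta_{j-2}=\mu_{\min}\eta_j/(2^{L+2}L)$. A set $T$ of codewords of even size $j\in[2,L]$ is *heavy* if $|\rho_T|>\eta_j$. It is *minimal* if it is heavy and has no heavy proper subset.

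For minimal $T$ of size $j$, call an $L$-set $S\supset T$ a *clean extension* if every other correlation of $S$ is at most $\eta_{j-2}$ in absolute value. This holds automatically for subsets of $T$. Any other subset contains a codeword outside $T$. Once its remaining members are fixed, Lemma 6 leaves $O(1)$ choices of that codeword that violate the bound. Hence all but an $O(1/M)$ fraction of the extensions of $T$ are clean.

For a clean extension put $\xi=\rho_T\mu_{j-1}$. Its function $G$ differs from that of Lemma 8 by at most $2^L\eta_{j-2}\le|\xi|/(4L)$. If $\xi>0$, then $\mathrm{rad}<p_*$, which is impossible. So $\xi<0$, and
$$\overline{\mathrm{rad}}(S)\ge p_*+\frac{3|\xi|}{8L}\ge p_*+\eta_0 .$$

Let $\mathcal S$ be the family of $L$-sets that contain a heavy set. Each of them contains between one and $2^L$ minimal sets. Counting pairs $(T,S)$ shows that all but an $O(1/M)$ fraction of the members of $\mathcal S$ are clean extensions. So if $\mathcal S\neq\emptyset$, the mean of $\overline{\mathrm{rad}}$ over $\mathcal S$ is at least $p_*+\eta_0-O(1/M)>r(M)$.

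Every list outside $\mathcal S$ has $\overline{\mathrm{rad}}=\mathrm{rad}>r(M)$, by Lemma 9. This completes the proof of Theorem 2. ∎

## 6 Polynomial Plotkin bound for odd $L$: proof of Theorem 3

Throughout this section $L=2k+1\ge5$ and $d=L-2$.

### 6.1 Reduction to near-orthogonality

For a nonempty set $U$ of codewords, define
$$\sigma(U)^2=\mathbf E_{a,b\in U}\langle x_a,x_b\rangle^2,$$
where $a$ and $b$ are independent and uniform, so $a=b$ is allowed.

**Lemma 10.** *If $|\phi|\le1$, then $\mathbf E_{a\in U,\,b\in U'}(\mathbb E_t\,\phi\, x_ax_b)^2\le\sigma(U)\sigma(U')$.*

*Proof.* Put $R_U(t,t')=\mathbf E_{a\in U}x_a(t)x_a(t')$. Then $\mathbb E_{t,t'}R_U^2=\sigma(U)^2$. The left side equals $\mathbb E_{t,t'}\phi(t)\phi(t')R_UR_{U'}$. Apply Cauchy–Schwarz. ∎

**Proposition 11.** *For every $\alpha\in(0,2/3)$, admissible codes satisfy $\sigma(\mathcal C)^2=O_{L,\alpha}(|\mathcal C|^{-\alpha})$.*

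*Proof of Theorem 3 from Proposition 11.* We may assume $n>4L$. As in [ABP], keep the codewords with the most popular prefix of length $4L$, and delete that prefix. This loses a factor of at most $2^{4L}$ in size. Since $p_*\ge1/4$, Lemma 1 shows that all lists of the new code $\mathcal C$ have $\mathrm{rad}\ge p_*+\varepsilon$.

Choose $L$ codewords independently. By Lemma 10, each correlation has mean square at most $\sigma(\mathcal C)^2$. So some choice has $|\rho|_1\le2^L\sigma(\mathcal C)$. If $2^L\sigma(\mathcal C)<1$, these codewords are distinct and have $\mathrm{rad}\le p_*+|\rho|_1/2$. In all cases,
$$\varepsilon\le2^L\sigma(\mathcal C). \tag{2}$$
Hence $|\mathcal C|=O(\varepsilon^{-2/\alpha})$. Take $\alpha$ close to $2/3$. ∎

### 6.2 A criterion for small radius

Let $\mathrm{Maj}$ be the majority of all $L$ signs. The quantities $A_j(\rho)=\mathbb E[x_j\mathrm{Maj}]-\kappa$ are linear forms in $\rho$. Put
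$$g_j=\sum_iA_i-A_j,\qquad h_j=\sum_iA_i+A_j,\qquad\Psi(A)=\sum_iA_i-\max_j|A_j|=\min_j\min\{g_j,h_j\}.$$
The function $\Psi$ is superadditive. Up to additive constants, $g_j$ and $h_j$ are the expectations of $|\sum_ix_i-x_j|$ and $|\sum_ix_i+x_j|$.

By (F2), the coefficient in $A_j$ of a pair $e$ is $\kappa$ if $j\in e$, and $-\kappa/d$ otherwise. So the coefficients of $e$ in $g_j$ and $h_j$ are at least $2\kappa/3$, except that $g_j$ does not involve $e$ when $j\in e$. For $j\notin e$, the coefficient of $e$ in $g_j$ is
$$\gamma=\kappa\,\frac{d+1}d=2^{1-d}\binom{d-1}{(d-1)/2}.$$

**Lemma 12.** *Let $\rho'$ be obtained from the correlation vector of a list by decreasing some pair correlations. If $|\rho'|_\infty\le4^{-L}$ and $\Psi(A(\rho'))>0$, then $\mathrm{rad}<p_*$.*

*Proof.* By (F1) it suffices to show that $G(\omega)>\kappa$ for all $\omega$ under the law with density $1+\sum_T\rho'_Tx_T$. This density is at least $1/2$, and $\max_j|A_j|<2^{-L}$.

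Order the weights as $\omega_1\ge\dots\ge\omega_L$. Put $\lambda=\omega_{k+1}$ and $\Delta=2(\omega_1+\dots+\omega_k)-1$. Then $\sum_j|\omega_j-\lambda|=\lambda+\Delta$, and so
$$\mathbb E(\omega\cdot x)\mathrm{Maj}=\kappa+\sum_j\omega_jA_j\ge\kappa+\lambda\Psi-\Delta\max_j|A_j| .$$
If $\Delta\le0$, then $\lambda>0$ and we are done.

If $\Delta>0$, the nonnegative function $|\omega\cdot x|-(\omega\cdot x)\mathrm{Maj}$ equals $2\Delta$ at the two points where the first $k$ signs oppose all the others. This adds at least $2^{1-L}\Delta>\Delta\max_j|A_j|$. ∎

**Corollary 13.** *There is $c_1\in(0,1)$ such that no tuple $(a_1,\dots,a_L)$ from an admissible code satisfies either of the following, for any $\delta>0$.*

1. *$a_1\ne a_2$, $a_3\ne a_4$, $\rho_{12},\rho_{34}\ge\delta$, and all other correlations are at most $c_1\delta$ in absolute value.*
2. *$a_1\ne a_2$, $\rho_{12}\ge\delta$, $g_1,g_2>0$, and all other correlations are at most $c_1\delta$ in absolute value.*

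*Proof.* The entries are distinct, since $c_1\delta<1$. Decrease the designated pair correlations to $4^{-L}\delta$. Each of the $2L$ forms receives at least $(2\kappa/3)4^{-L}\delta$ from these pairs and $O(c_1\delta)$ from the rest. The only exceptions are $g_1,g_2$ in case 2, which are unchanged and positive. For small $c_1$, Lemma 12 applies. ∎

### 6.3 Proof of Proposition 11

Suppose the proposition fails along a sequence of admissible codes. In each, choose a subcode $V$ maximizing $\sigma(V)^2|V|^\alpha$. Write $N=|V|$, $\sigma=\sigma(V)$ and $z(a,b)=\langle x_a,x_b\rangle/\sigma$.

We have $\sigma^2N^\alpha\to\infty$, so $N\to\infty$ and $N\sigma^3\to\infty$. Lemma 6 gives $\sigma\to0$. Maximality gives
$$\sigma(U)^2\le\sigma^2(N/|U|)^\alpha\qquad\text{for all nonempty }U\subset V. \tag{3}$$

From now on every set stands for a sequence of sets, and we pass to subsequences freely. A subset $U'\subset U$ is *large* if $|U'|/|U|$ is bounded away from zero. We call $U$ *tame* if $\max\{z,0\}^3$ is uniformly integrable along the sequence, for a uniform pair in $U^2$. The diagonal is included, so tameness forces $|U|\sigma^3\to\infty$. Large subsets of tame sets are tame.

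**Step 1: $V$ is tame.** Fix $s>0$. Join distinct codewords when $z\ge s$, and let $\nu N>0$ be the average degree. There is a subgraph of minimum degree $D\ge\nu N/2$. Let $(a_1,a_2)$ and $(a_3,a_4)$ be uniform oriented edges of it, and let $a_5,\dots,a_L$ be uniform in $V$, all chosen independently.

Every nonempty even $T$ other than $\{1,2\}$ and $\{3,4\}$ contains two indices from different independent choices. Given the other $L-2$ entries, these two are independent and uniform on sets of size at least $D$. Lemma 10 and (3) give $\mathbf E\rho_T^2\le\sigma^2(N/D)^\alpha$.

Corollary 13(1) now forces $(N/D)^\alpha=\Omega(s^2)$, that is, $\nu=O(s^{-2/\alpha})$. Since $2/\alpha>3$, and the diagonal contributes $1/(N\sigma^3)\to0$ to the third moment, $V$ is tame.

**Step 2: positive correlations are abundant.** For tame $U$ define
$$\theta(U)=\inf\{\theta>0:\mathbf P_{U^2}[z>\theta]\to0\}\in[0,\infty].$$
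It does not increase on passing to a large subset or a subsequence.

By the Schur product theorem, $\mathbf Ez^3\ge0$. With tameness this gives $\mathbf E|z|^3=O(1)$, so $\sigma(U)=O(\sigma)$.

Suppose $\theta>0$ is finite and $\theta(U)\le\theta$. Tameness gives $\mathbf E(\theta-z)(z+\theta)^2\ge-o(1)$. Expanding and using $\mathbf Ez^3\ge0$, we get $\mathbf Ez^2\le\theta^2+\theta\,\mathbf Ez+o(1)$. Therefore
$$\sigma(U)\le(2\theta+o(1))\,\sigma,\qquad\operatorname{Var}z\le\tfrac54\theta^2+o(1). \tag{4}$$
In particular $\theta(V)\ge1/2$.

Now let $0<\delta<\theta(U)$. Along a subsequence, the graph of distinct pairs in $U$ with $z>\delta$ has a subgraph $H$ of minimum degree $\Omega(|U|)$. Let $b$ be any vertex of $H$ and let $U'$ be its neighbourhood in $H$. Then $U'$ is large, and $z>\delta$ on a positive fraction of $U'\times U$. Lemma 10 gives $\sigma(U')=\Omega(\sigma)$, and (4) gives $\theta(U')>0$. We call the passage from $U$ to $(b,U')$ *selecting a hub at level $\delta$*.

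**Step 3: every tame $U$ has a tame subset $W$ with $\theta(W)<\infty$.** We may assume $\theta(U)>0$. Take $\delta$ and $H$ as above. For a tuple of $2k$ codewords, let $g$ be $\mathbb E_t$ of the absolute value of their sum, minus $2k\kappa$. This is the value of $g_j$ on any list in which they are the entries other than the $j$th.

Choose a uniform vertex $b$ of $H$ and $d$ independent uniform neighbours of $b$. Let $m$ be the mean of the neighbours of $b$. By (F1), the conditional mean of $g$ is at least its linear term in $m$, which is $d\gamma\langle x_b,m\rangle\ge d\gamma\delta\sigma$.

This distribution has bounded density with respect to the uniform one on $U^{2k}$. So under the uniform distribution $\mathbf E\max\{g,0\}=\Omega(\sigma)$, while $\mathbf Eg^2=O(\sigma^2)$ by Lemma 10. By Cauchy–Schwarz, $\mathbf P[g>0]\ge3c_2$ for some constant $c_2>0$.

Let $B$ be uniform in $U^d$, and let $U^*$ consist of those $a\in U$ with
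$$\mathbf P_B[g(a,B)>0]\ge c_2\qquad\text{and}\qquad\mathbf E_{b\in U}\langle x_a,x_b\rangle^2\le\sigma(U)^2/c_2 .$$
Markov's inequality gives $|U^*|\ge c_2|U|$.

Take distinct $a,a'\in U^*$ with $z=z(a,a')>0$. In the tuple $(a,a',B)$, every correlation other than $\rho_{12}$ has mean square $O(\sigma^2)$. This follows from Lemma 10 if it involves two entries of $B$, and from the definition of $U^*$ otherwise. Corollary 13(2) and Chebyshev's inequality yield a constant $C$ with
$$\mathbf P_B[g(a,B)>0\text{ and }g(a',B)>0]\le C/z^2 .$$

For a fixed $r\ge2$, take independent copies $B_1,\dots,B_r$ of $B$ and define
$$W=\{a\in U^*:g(a,B_i)>0\text{ for all }i\}.$$
Put $z_0=\sqrt{2C}/c_2$. Let $\Xi$ be the sum of $z^3$ over ordered pairs of distinct elements of $W$ with $z\ge z_0$. Then
$$\mathbf E|W|^2\ge c_2^{2r+2}|U|^2,\qquad\mathbf E\,\Xi\le z_0^3(c_2^2/2)^r|U|^2 .$$
So some outcome satisfies $|W|^2-2^{r-1}c_2^2z_0^{-3}\,\Xi\ge c_2^{2r+2}|U|^2/2$. For this outcome,
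$$|W|\ge c_2^{r+1}|U|/2\qquad\text{and}\qquad\Xi=O(2^{-r})|W|^2 .$$
Let $r\to\infty$ so slowly that $|W|\sigma^3\to\infty$. Then $W$ is tame and $\theta(W)\le z_0$.

**Step 4: two hubs.** Fix a small $\zeta>0$ depending only on $L$. We find a constant $\delta>0$, a tame set $U$ and distinct $b_1,b_2\notin U$ such that
$$z(b_1,b_2)\ge\delta,\qquad z(b_i,a)\ge\delta\ \ (a\in U),\qquad\theta(U)\le\theta:=(1+\zeta)\delta. \tag{5}$$

Starting from $V$, select two hubs in succession at positive levels. Apply Step 3 to the resulting set to obtain $W$. If $\theta(W)=0$, then (5) holds with these hubs and $U=W$.

Otherwise discard these hubs. Select $(b_1,U_1)$ from $W$ at level $\theta(W)/(1+\zeta)$. Then select $(b_2,U)$ from $U_1$ at level $\delta=\theta(U_1)/(1+\zeta)$. Since $\theta(U)\le\theta(U_1)\le\theta(W)$, condition (5) holds.

**Step 5: making $U$ homogeneous.** For a set $U'$ let $m_{U'}=\mathbf E_{a\in U'}x_a$. Every large $U'\subset U$ has $\|m_{U'}\|^2/\sigma=\mathbf E_{U'^2}z\le\theta+o(1)$. Let $\mu^*$ be the supremum of the limits of this ratio, over large subsets and subsequences.

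Fix a small $\eta>0$, and replace $U$ by a large subset whose limit is at least $\mu^*-\eta^2$. This preserves (5). Write $m=m_U$ and $y_a=x_a-m$. We claim that, uniformly over $\varphi:U\to[-1,1]$,
$$\|\mathbf E_a\varphi(a)y_a\|^2\le(\eta^2+o(1))\,\sigma. \tag{6}$$

By convexity we may take $\varphi=2\cdot\mathbf 1_J-1$ for some $J\subset U$. We may also assume that $\lambda=|J|/|U|$ converges. The left side of (6) equals
$$4\|\mathbf E_a\mathbf 1_J(a)y_a\|^2=4\lambda(1-\lambda)\big(\lambda\|m_J\|^2+(1-\lambda)\|m_{U\setminus J}\|^2-\|m\|^2\big).$$
If the limit of $\lambda$ lies in $(0,1)$, the claim follows from the definition of $\mu^*$. If it is $0$, then $\|\mathbf E_a\mathbf 1_J(a)x_a\|^2\le\lambda\sigma(U)=o(\sigma)$ by Cauchy–Schwarz, and $\lambda^2\|m\|^2=o(\sigma)$. If it is $1$, pass to the complement. This proves (6).

**Step 6: a list of small radius.** Consider the list $(b_1,b_2,a_3,\dots,a_L)$, with the $a_i$ independent and uniform in $U$. Call the indices $3,\dots,L$ *free*. Obtain $\rho'$ by decreasing to $\delta\sigma$ the correlations of the $2d+1$ pairs that meet $\{1,2\}$. In this step, implicit constants may depend on $\theta$ but not on $\eta$.

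These pairs contribute $\delta\sigma v_j$ to $A_j(\rho')$, where $v_1=v_2=\kappa d$ and $v_j=\kappa/d$ for free $j$. With $w=d\gamma^2$, direct calculation gives
$$\sum_jv_j=\kappa(2d+1),\qquad\Big(\sum_jv_j\Big)^2-|v|_2^2=w\Big(2d-\frac1{d+1}\Big). \tag{7}$$

Let $f_j$ be the polynomial $x_j\mathrm{Maj}$ with its constant term and these pair terms removed. Each monomial of $f_j$ contains at least two free variables. For a set $T$ of free indices put
$$f_{j,T}(t)=(\partial_Tf_j)\big(x_{b_1}(t),x_{b_2}(t),m(t),\dots,m(t)\big).$$
By multilinearity,
$$A_j(\rho')=\delta\sigma v_j+\sum_T\mathbb E_t\Big[f_{j,T}\prod_{i\in T}y_{a_i}\Big]=\delta\sigma v_j+K_j+\Lambda_j+Z_j,$$
where $K$, $\Lambda$ and $Z$ collect the terms with $|T|=0$, $|T|=1$ and $|T|\ge2$. We treat them in turn.

*The constant term.* As a function of the number $m(t)$, each of $\sum_if_{i,\emptyset}\pm f_{j,\emptyset}$ is convex by (F1) and vanishes to second order at $0$. So it is nonnegative, and $\Psi(K)\ge0$.

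*The linear term.* We have $f_{j,\{i\}}=O(|m|)$, so $\|f_{j,\{i\}}\|=O(\sqrt\sigma)$. Applying (6) with $\varphi(a)=\mathrm{sgn}\langle f_{j,\{i\}},y_a\rangle$ gives $\mathbf E|\Lambda_j|\le(O(\eta)+o(1))\sigma$.

*The higher terms.* Clearly $\mathbf EZ=0$. Put $R(t,t')=\mathbf E_ay_a(t)y_a(t')\in[-1,1]$ and $\Gamma(t)=\sum_j\sum_{|T|\ge2}f_{j,T}(t)^2$. Terms with different $T$ are orthogonal, so
$$\mathbf E|Z|_2^2=\sum_j\sum_{|T|\ge2}\mathbb E_{t,t'}f_{j,T}(t)f_{j,T}(t')R^{|T|}\le\mathbb E_{t,t'}\Gamma(t)R^2 .$$

When $m(t)=0$, $\Gamma(t)$ is the total Fourier weight in degrees at least two of the functions $x_j\mathrm{Maj}$, with $x_1,x_2$ fixed. There are two cases.

- If $x_1=-x_2$, then $\mathrm{Maj}$ has mean $0$ and linear coefficients $\gamma$.
- If $x_1=x_2$, then $\mathrm{Maj}$ has mean $\pm2\kappa$ and linear coefficients $\gamma(d-1)/(d+1)$.

In both cases the weight of $\mathrm{Maj}$ in degrees at most one is exactly $w$, so $j=1$ and $j=2$ contribute $1-w$ each. For free $j$, the function $x_j\mathrm{Maj}$ has a coefficient of degree at most one equal to $\gamma$ or $\pm2\kappa$, so it contributes at most $1-\gamma^2$. Therefore, in general,
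$$\Gamma(t)\le d+2-3w+O(|m(t)|).$$

The kernel $\langle y_a,y_b\rangle$ is the double centring of $\langle x_a,x_b\rangle$. So (4) gives
$$\mathbb E_{t,t'}R^2=\mathbf E\langle y_a,y_b\rangle^2\le\sigma^2\operatorname{Var}z\le(\tfrac54\theta^2+o(1))\,\sigma^2 .$$
Applying (6) with $\varphi(a)=y_a(t)/2$ gives $\mathbb E_{t'}R(t,t')^2\le4(\eta^2+o(1))\sigma$ for every $t$. Using $|m|\le\eta+m^2/\eta$ and $\|m\|^2=O(\sigma)$, we conclude that
$$\mathbf E|Z|_2^2\le\Big(\tfrac54(d+2-3w)\theta^2+O(\eta)+o(1)\Big)\sigma^2. \tag{8}$$

*Comparison.* We claim that
$$w\Big(2d-\frac1{d+1}\Big)>\tfrac54(d+2-3w). \tag{9}$$
Equivalently, $w\,(2d+\frac{15}4-\frac1{d+1})>\frac54(d+2)$. For $d=3,5,7$ this follows from $w=\frac34,\frac{45}{64},\frac{175}{256}$. For $d\ge9$, Wallis' inequality gives $w>2/\pi$, so the left side exceeds $1.273d+2.32>1.25d+2.5$.

Since $\Psi$ is superadditive and Lipschitz, and $\mathbf EZ=0$,
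$$\mathbf E\,\Psi(A(\rho'))\ge\delta\sigma\sum_jv_j-\sqrt{\delta^2\sigma^2|v|_2^2+\mathbf E|Z|_2^2}-(O(\eta)+o(1))\,\sigma .$$
By (7), (8) and (9), the right side is $\Omega(\sigma)$, provided that first $\zeta$ and then $\eta$ were chosen small enough.

Every unmodified correlation involves two free indices, so it has mean square $O(\sigma^2)$ by Lemma 10. Hence $\mathbf P[|\rho'|_\infty>4^{-L}]=O(\sigma^2)$. As $\Psi(A(\rho'))$ is bounded, some outcome has both $\Psi(A(\rho'))>0$ and $|\rho'|_\infty\le4^{-L}$. Its entries are distinct, and Lemma 12 gives $\mathrm{rad}<p_*$. This contradicts admissibility and proves Proposition 11. ∎

## 7 Codes of quadratic size for $L=5$: proof of Theorem 4

Let $r$ be a positive multiple of 4, and put $N=3^r$ and $\chi(s)=e^{2\pi is/3}$. On $\mathbb F_3^r$ let $Q(a)=a\cdot a$. The Gauss sum $\sum_{s\in\mathbb F_3}\chi(s^2)=i\sqrt3$ and the identity $Q(t)+t\cdot s=Q(t-s)-Q(s)$ give
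$$\frac1N\sum_{t\in\mathbb F_3^r}\chi(Q(t)+t\cdot s)=\frac{\chi(-Q(s))}{\sqrt N}. \tag{10}$$
The codewords are indexed by $I=\{a:Q(a)=1\}$. The same Gauss sum gives $|I|=(N-\sqrt N)/3$.

Generate a random column as follows.

1. Choose $t\in\mathbb F_3^r$ uniformly.
2. Choose $\psi\in[0,2\pi)$ with density $\frac1{2\pi}\big(1-\cos(4\psi-2\pi Q(t)/3)\big)$.
3. Choose independent signs $x_a$, for $a\in I$, with means $\cos(\psi+2\pi\,t\cdot a/3)$.

Given $t$, we have $\mathbb E\,e^{2i\psi}=0$ and $\mathbb E\,e^{4i\psi}=-\chi(Q(t))/2$.

Expanding the cosines into exponentials shows that $\mathbb E\,x_ax_b=0$ for $a\ne b$. For distinct $a,b,c,e$, the expansion has sixteen terms. The six with two signs of each kind are nonnegative, because each is $1/16$ times the indicator of an equation such as $a+b=c+e$. The eight with a three-to-one split vanish. The last two are evaluated by (10). Thus
$$\mathbb E\,x_ax_bx_cx_e\ge-\frac{\cos\big(2\pi Q(a+b+c+e)/3\big)}{16\sqrt N}.$$
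The right side is $1/(32\sqrt N)$ whenever $Q(a+b+c+e)\ne0$.

Now take distinct $a_1,\dots,a_5\in I$ with sum $s$. In $\mathbb F_3$,
$$\sum_{j=1}^5Q(s-a_j)=5Q(s)-2Q(s)+\sum_{j=1}^5Q(a_j)=2\ne0 .$$
So some four of the five indices have a sum on which $Q$ is nonzero. For any four signs,
$$|x_1+x_2+x_3+x_4|=\tfrac32+\tfrac12\sum_{i<j}x_ix_j-\tfrac12x_1x_2x_3x_4 .$$
Taking $\omega$ uniform on those four indices gives
$$\mathrm{rad}\ge\frac12-\frac18\Big(\frac32-\frac1{64\sqrt N}\Big)=\frac5{16}+\frac1{512\sqrt N}.$$

Choose $r$ maximal with $1/(512\sqrt N)>\varepsilon$, so that $|I|=\Omega(\varepsilon^{-2})$. For every sufficiently large $n$, the law of the column can be approximated by $n$ equally likely columns so closely that the codewords are distinct and all lists have $\mathrm{rad}>5/16+\varepsilon$. Lemma 1 completes the proof. ∎

**Remark.** For large $n$ these codes satisfy $\sigma(\mathcal C)^2=O(1/|\mathcal C|)$. By (2), the order $\varepsilon^{-2}$ is optimal among long codes with this property.

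## 8 Conclusion

The optimal radius of large codes is now known exactly for binary codes with even $L$ and for all sufficiently large alphabets. Together with [ABP, RYZ25], Theorem 3 gives a polynomial Plotkin bound for every $(q,\ell,L)$, with an exponent independent of these parameters.

Two problems remain. The first is the exponent for odd $L$. It lies in $[2,3]$ for $L=5$ and in $[1,3]$ for $L\ge7$. By (2), a code that beats the exponent 2 must be far from orthogonal. The second is the leading constant for $3\le q\le(L-1)(3L-2)/2$. Appendix A shows that the binary argument does not extend to all such alphabets.

## Appendix A. Discussion of small alphabets

Lemma 8 shows that a single binary correlation cannot lower the average radius below $p_*$ while keeping the radius above it. This is false for $(q,\ell,L)=(3,1,8)$.

Let $X_2,\dots,X_8$ be independent and uniform in $\mathbb F_3$, and let $X_1=X_2+\dots+X_8$. Any seven of these variables are independent. The $3^7=2187$ outcomes split as follows.

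| Symbol counts of $X_2,\dots,X_8$ | 7,0,0 | 6,1,0 | 5,2,0 | 5,1,1 | 4,3,0 | 4,2,1 | 3,3,1 | 3,2,2 |
|---|---|---|---|---|---|---|---|---|
| Number of outcomes | 3 | 42 | 126 | 126 | 210 | 630 | 420 | 630 |
| $\mathrm{pl}(X_1,\dots,X_8)$ | 8 | 6 | 5 | 6 | 5 | 4 | 3 | 4 |
| The same, counting $X_1$ twice | 9 | 6 | 5 | 7 | 6 | 4 | 3 | 5 |

Hence $F(u)=1126.5/2187$ and $F(\frac29,\frac19,\dots,\frac19)=1109/2187$. Taking $X_1$ independent instead gives $1-p_*=1114/2187$. Thus $\overline{\mathrm{rad}}<p_*<\mathrm{rad}$. This is an obstruction to the method of Section 5.2, and it does not by itself give a code that beats the balanced one.
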